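# Heat Transport and the Spin Structure of the Order Parameter in Superconducting UPt₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite, impurity-independent value of $\kappa_c/T$ at zero temperature is the standard signature separating the $E_{2u}$ model of UPt₃ from the $E_{1g}$ model. It assumes a $d$-vector along the $c$ axis. We solve the same $T$-matrix theory for generic chiral order parameters of all four $E$ representations, including spin-dependent self-energies and vertex corrections. The universal limit never occurs for a generic $E_{2u}$ state. Unless the Fermi surface sheet has $j_z=\pm3/2$, $\kappa_c/T$ diverges with the scattering rate $\Gamma$, as $\Gamma^{-1/5}$ for unitarity scattering and as $\Gamma^{-1}$ otherwise. A universal value identifies $E_{1u}$ or $E_{2g}$ instead. We give the prefactors, and a relation between residual conductivity and specific heat from which the gap amplitude drops out.

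---

The low-temperature phase of UPt₃ is generally thought to be chiral, but its representation is still debated [1–3]. Fledderjohann and Hirschfeld [4] noticed that the thermal conductivity ratio $\kappa_c/\kappa_b$ is sensitive to the polar nodes. Norman and Hirschfeld [5] found that both $E_{1g}$ and $E_{2u}$ fit the data, and proposed to vary the sample quality. At $T=0$ the ratio should vanish roughly as $\Gamma^{1/2}$ for $E_{1g}$ and stay finite for $E_{2u}$. Graf *et al.* [6] showed that $\kappa_c/T$ itself is universal in the second case, and this has become the accepted criterion [2].

These calculations take $\mathbf d\parallel c$. With spin-orbit coupling, symmetry allows all three components of $\mathbf d$ [7], and the chiral state is then nonunitary. Its nodes are known. Kozii, Venderbos and Fu [8] listed the basis functions and found a one-spin quadratic node in the $E_{1u}$ case. Yanase [9] found cubic polar nodes in a mixed $E_{2u}$ state. Transport has been treated less completely. The large $c$-axis conductivity of cubic nodes was recognized for unitary states of other symmetry [10]. Mishra, Wang and Hirschfeld [11] derived the bare bubble for nonunitary states and evaluated it numerically for UTe₂. To our knowledge, the test of Refs. [5,6] has not been worked out for the general order parameter.

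In this paper we do so. In the first part, we reduce the zero-temperature theory to closed form for an arbitrary gap matrix. In the second part, we solve it in the dilute limit. The two pseudospins acquire different impurity bandwidths, and the usual argument for dropping vertex corrections fails, so both effects have to be controlled. The outcome is a three-way test which separates more states than the original one and changes its assignment of $E_{2u}$.

## I. Order Parameters and Fermi Surfaces

Consider any smooth Fermi surface of $D_{6h}$ symmetry, with nonzero velocity $\mathbf v$, which crosses the $c$ axis at one or more pairs of *poles*. The normalized Fermi surface average is $\langle\cdots\rangle$, and $N_0$ is the density of states per spin. We set $\hbar=k_B=1$ and measure energies in units of the maximum gap.

We use a pseudospin basis $\sigma=1,2$ which transforms as $j_z=\pm j$ under the sixfold rotation, with $j=1/2$, $3/2$ or $5/2$. We treat one value of $j$ at a time. Sheets of different $j$ are taken to scatter independently, so their conductivities add.

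In a chiral $E_J$ state ($J=1,2$), a rotation of $\mathbf k$ by $\pi/3$ multiplies $\Delta_{\sigma\sigma'}(\mathbf k)$ by $e^{i\pi\ell_{\sigma\sigma'}/3}$, where

$$(\ell_{11},\ell_{12},\ell_{22})=(J-2j,\;J,\;J+2j)\pmod 6. \tag{1}$$

For odd parity $\Delta$ is a symmetric matrix. For even parity, a sign change of one hole component lets us use the same formulas with $\Delta_{12}=\Delta_{21}$ equal to the singlet gap and $\Delta_{11}=\Delta_{22}=0$.

Near a pole put $w=k_x+ik_y$ and $\rho=|w|$. A smooth $\Delta_{\sigma\sigma'}$ contains only monomials $w^a\bar w^{a'}$ with $a-a'\equiv\ell_{\sigma\sigma'}$. This gives Table I, in agreement with Ref. [8]. The case $j=5/2$ is the case $j=1/2$ with the spin labels exchanged.

**Table I.** Leading terms at a pole. Corrections are of relative order $\rho^2$.

| State | $j$ | $\Delta_{11}$ | $\Delta_{12}$ | $\Delta_{22}$ | The two gaps |
|---|---|---|---|---|---|
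| $E_{1g}$ | any | 0 | $p_2w$ | 0 | $\rho,\ \rho$ |
| $E_{2g}$ | any | 0 | $p_2w^2$ | 0 | $\rho^2,\ \rho^2$ |
| $E_{1u}$ | 1/2, 5/2 | $p_1$ | $p_2w$ | $p_3w^2$ | $1,\ \rho^2$ |
| $E_{2u}$ | 1/2, 5/2 | $p_1w$ | $p_2w^2$ | $p_3w^3+p_4\bar w^3$ | $\rho,\ \rho^3$ |
| $E_{1u}$ | 3/2 | $p_1\bar w^2$ | $p_2w$ | $p_3\bar w^2$ | $\rho,\ \rho$ |
| $E_{2u}$ | 3/2 | $p_1\bar w$ | $p_2w^2$ | $p_3\bar w$ | $\rho,\ \rho$ |

In the third and fourth rows, $\det\Delta=\Delta_{11}[f+O(\rho^{m+2})]$ with $m=2$ and $m=3$ respectively, where

$$f=(p_3-p_2^2/p_1)\,w^2\quad(E_{1u}),\qquad f=(p_3-p_2^2/p_1)\,w^3+p_4\bar w^3\quad(E_{2u}). \tag{2}$$

The smaller gap is $|f|$.

Below, $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $\Gamma$. The symbol $\simeq$ means that the ratio tends to 1 as $\Gamma\to0$, and $\|\cdot\|$ is the Frobenius norm. We call a smooth gap *generic* if it satisfies three conditions.

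1. At each pole, the two gaps have exactly the orders in Table I. In the third and fourth rows this means $p_1\ne0$ and $|f|\asymp\rho^m$.
2. There are finitely many other nodes. With $r$ the distance from the node, each is one of the following:
   - a one-branch point, where $\|\Delta\|\asymp1$ and $|\det\Delta|\asymp r$;
   - a two-branch point, where $\|\Delta\|\asymp r$ and $|\det\Delta|\asymp r^2$;
   - a line in a horizontal mirror plane, where $\|\Delta\|\asymp r$, $|\det\Delta|\asymp r^2$ and $v_c=O(r)$.
3. $\Delta_{12}$ does not vanish identically.

These are the nodes expected without fine tuning. Lines are allowed for either parity, to accommodate the zone-face nodes of the nonsymmorphic lattice [12]. Nodal rings off the mirror planes, such as those of the $Y_{41}$ harmonic in Ref. [5], are excluded, since a complex function of two variables normally vanishes only at points.

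As an example, take a sphere with $\Delta_{11}=p_1w$, $\Delta_{12}=p_2k_zw^2$ and $\Delta_{22}=p_3w^3+p_4\bar w^3$. Then

$$\det\Delta=w^4\left(p_1p_3+p_1p_4e^{-6i\phi}-p_2^2k_z^2\right),$$

and the conditions hold for almost all real $p_i$. The usual $E_{2u}$ model is the special point $p_1=p_3=p_4=0$.

## II. Thermal Conductivity

We keep the model of Ref. [5]. The gap is held fixed. The impurities are pseudospin-independent $s$-wave scatterers of density $n_i$, with $\Gamma=n_i/\pi N_0$ and $c=\cot\delta_0$. Only the part of the self-energy even in $c$ is retained, which is exact for $c=0$ and for an equal mixture of scatterers with $\pm c$. We take $T\to0$ first.

At zero frequency the propagator is

$$G=\begin{pmatrix}A&-\Delta\\-\Delta^\dagger&A'\end{pmatrix}^{-1},\qquad A=i\hat\gamma-\xi,\quad A'=i\hat\gamma+\xi,\quad \hat\gamma={\rm diag}(\gamma_1,\gamma_2). \tag{3}$$

Its indices are $\alpha=1,2,\bar1,\bar2$, with bars for holes, and $p,h$ label its blocks. The spectral matrix is

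$$S=\frac{G^\dagger-G}{2i}=G\,{\rm diag}(\hat\gamma,\hat\gamma)\,G^\dagger\ge0 .$$

Define $\hat\nu=\pi^{-1}\int S_{pp}\,d\xi$ and $n_\sigma=\langle\nu_{\sigma\sigma}\rangle$. The off-diagonal elements of $G$ average to zero by parity and Eq. (1). Self-consistency therefore reads

$$\gamma_\sigma=\frac{\Gamma n_\sigma}{c^2+n_\sigma^2}. \tag{4}$$

We use a solution with $\gamma_\sigma>0$. If there is none, the residual conductivity is zero. The residual specific heat coefficient, relative to the normal state, is $n=(n_1+n_2)/2$.

The Kubo formula gives

$$\frac{\kappa_{i0}}T=\frac{\pi^2}{3}N_0\,(K_i+\delta K_i),\qquad K_i=\langle v_i^2\lambda\rangle,\qquad \lambda=\int\frac{d\xi}{2\pi}\,{\rm Tr}(\tau_3S\tau_3S), \tag{5}$$

where $\delta K_i$ is the vertex correction. In the normal state $\lambda=(1+c^2)/\Gamma$.

These integrals can be done exactly. The determinant of $G^{-1}$ is $\mathcal D=\xi^4+B\xi^2+R^2$, with $B=\gamma_1^2+\gamma_2^2+\|\Delta\|^2$ and

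$$R^2=\gamma_1^2\gamma_2^2+\gamma_2^2|\Delta_{11}|^2+\gamma_1^2|\Delta_{22}|^2+2\gamma_1\gamma_2|\Delta_{12}|^2+|\det\Delta|^2. \tag{6}$$

Block inversion gives

$$\mathcal DG_{pp}=\det A'\,{\rm adj}A-{\rm adj}(\Delta\,{\rm adj}A'\,\Delta^\dagger),\qquad \mathcal DG_{ph}={\rm adj}A\,\Delta\,{\rm adj}A'-\det\Delta\,{\rm adj}\Delta^\dagger .$$

The other blocks follow from $G_{hh}=-G_{pp}^*$ and $G(\xi)^\dagger=-\tau_3G(-\xi)\tau_3$. Hence

$$S_{pp}=S_{hh}^*=\frac{\xi^2\hat\gamma+Y}{\mathcal D},\qquad S_{1\bar1}=S_{2\bar2}=0,\qquad S_{1\bar2}=-S_{2\bar1}=\frac{\xi(\gamma_1-\gamma_2)\Delta_{12}}{\mathcal D}, \tag{7}$$

where $Y$ is the Hermitian matrix

$$\begin{aligned}Y_{11}&=\gamma_1\gamma_2^2+\gamma_2|\Delta_{12}|^2+\gamma_1|\Delta_{22}|^2,\\ Y_{22}&=\gamma_2\gamma_1^2+\gamma_1|\Delta_{12}|^2+\gamma_2|\Delta_{11}|^2,\\ Y_{12}&=-\gamma_2\Delta_{11}\Delta_{12}^*-\gamma_1\Delta_{12}\Delta_{22}^*.\end{aligned} \tag{8}$$

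Put $\Phi=\sqrt{B+2R}$. Then $\int d\xi/\pi\mathcal D=1/R\Phi$ and $\int\xi^2d\xi/\pi\mathcal D=1/\Phi$. Derivatives with respect to $B$ and $R^2$ give the integrals of $\mathcal D^{-2}$. We obtain

$$\hat\nu=\frac{\hat\gamma+Y/R}{\Phi},\qquad \int\frac{d\xi}\pi|S_{\sigma\sigma'}|^2=\frac{|Y_{\sigma\sigma'}|^2}{2R^3\Phi}+\frac{|\nu_{\sigma\sigma'}|^2}{2\Phi}, \tag{9}$$

$$\boxed{\;\lambda=\bar\lambda-\frac{(\gamma_1-\gamma_2)^2|\Delta_{12}|^2}{R\Phi^3},\qquad \bar\lambda=\frac{\|Y\|^2}{2R^3\Phi}+\frac{\|\hat\nu\|^2}{2\Phi}.\;} \tag{10}$$

Also $\nu_{\sigma\sigma}=\partial\Phi/\partial\gamma_\sigma$. For $\gamma_1=\gamma_2=\gamma$, Eq. (10) reduces to the familiar $\frac12\sum_\pm\gamma^2(\gamma^2+\Delta_\pm^2)^{-3/2}$, where $\Delta_\pm$ are the singular values of $\Delta$.

Let $\gamma_+$ and $\gamma_-$ be the larger and smaller bandwidth, and put $L=\ln(1/\gamma_+)$. From Eqs. (6) and (8),

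$$\Phi\asymp\gamma_++\|\Delta\|,\qquad \gamma_-\Phi+|\det\Delta|\lesssim R\lesssim\Phi^2,\qquad \|Y\|\lesssim\gamma_+(\gamma_1\gamma_2+\|\Delta\|^2). \tag{11}$$

We also have

$$\|\hat\nu\|\lesssim1,\qquad \gamma_-^2/\Phi^3\lesssim\lambda\le\bar\lambda\lesssim\|\hat\nu\|^2\Phi/R. \tag{12}$$

The first bound follows on inserting $|\Delta_{12}|^2\le|\det\Delta|+|\Delta_{11}\Delta_{22}|$ into $Y_{\sigma\sigma}$, which gives $Y_{\sigma\sigma}\lesssim R\Phi$. The lower bound on $\lambda$ follows from $S\ge\gamma_-/\|G^{-1}\|^2$. The upper bound follows from $|Y_{\sigma\sigma'}|\le R\Phi|\nu_{\sigma\sigma'}|$.

We turn to the vertex. Since $G\tau_3G=\partial_\xi G$ integrates to zero, only the retarded-advanced ladder contributes. It is

$$X=\Gamma\,t\left[Z+\int\frac{d\xi}\pi\langle GXG^\dagger\rangle\right]t^\dagger,\qquad Z=\int\frac{d\xi}\pi\langle v_iG\tau_3G^\dagger\rangle,\qquad \delta K_i=\tfrac14{\rm Tr}(\tau_3Z\tau_3X). \tag{13}$$

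Here $t=[\pm c\tau_3+i\,{\rm diag}(n_1,n_2,n_1,n_2)]^{-1}$, and the first equation is averaged over the sign.

For even parity $Z=0$. For odd parity $G(-\mathbf k)=\tau_3G(\mathbf k)\tau_3$, so $Z$ has only particle-hole blocks. By Eq. (1), $Z_{\sigma\bar\sigma'}$ survives only if $\ell_{\sigma\sigma'}\equiv0$ for $i=c$, or $\ell_{\sigma\sigma'}\equiv\pm1$ for $i=b$. Thus $\delta K_c=0$ exactly, except for $E_{1u}$ with $j\neq3/2$. In particular, Eqs. (4), (5) and (10) give the complete $\kappa_{c0}$ of any $E_{2u}$ state at any $\Gamma$.

## III. Results

Table II gives the dilute limit, at fixed $c$, for every generic gap and every Fermi surface of Sec. I.

**Table II.** Behavior of $\kappa_{c0}/T$ as $\Gamma\to0$. The entry $\Gamma^{1/2}$ is divided by $\sqrt{\ln(1/\Gamma)}$ if line nodes are present.

| State | $c=0$ | $c\ne0$ |
|---|---|---|
| $E_{2u}$ with $j=1/2,\,5/2$ | $\Gamma^{-1/5}$ | $\Gamma^{-1}$ |
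| $E_{2g}$; $E_{1u}$ with $j=1/2,\,5/2$ | universal constant | the same constant |
| $E_{1g}$; $E_{1u}$ and $E_{2u}$ with $j=3/2$ | $\Gamma^{1/2}$ | exponentially small or zero |

In all cases $\gamma_+\to0$. Indeed, $\gamma_\sigma\le\Gamma/2|c|$ for $c\ne0$, while $\Gamma=\gamma_\sigma n_\sigma\ge\langle\gamma_\sigma^2/\Phi\rangle$ for $c=0$. A patch of the Fermi surface on which $\Delta_{12}\ne0$ gives, by Eq. (9),

$$n_1,\,n_2\gtrsim\gamma_+. \tag{14}$$

### A. Linear nodes

Away from all nodes, $\|\hat\nu\|\lesssim\gamma_+$ and $\bar\lambda\lesssim\gamma_+^2$. Near a one-branch point, Eqs. (11) and (12) give

$$\|\hat\nu\|\lesssim\frac{\gamma_+}{\gamma_-+r},\qquad\bar\lambda\lesssim\frac{\gamma_+^2}{(\gamma_-+r)^3}.$$

Near a two-branch point or a line they give

$$\|\hat\nu\|\lesssim\frac{\gamma_+}{\gamma_++r},\qquad\bar\lambda\lesssim\frac{\gamma_+^2}{(\gamma_++r)(\gamma_1\gamma_2+r^2)}.$$

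Integrate with measure $r\,dr$ for points and $dr$ for lines, using $v_c=O(r)$ on lines. The whole Fermi surface outside fixed small caps around quadratic or cubic poles then contributes

$$n_\sigma^{\rm out}\lesssim\gamma_+L,\qquad\langle v_c^2\bar\lambda\rangle^{\rm out}\lesssim\gamma_+^2/\gamma_-,\qquad\langle v_b^2\bar\lambda\rangle^{\rm out}\lesssim(\gamma_+/\gamma_-)^{1/2}+\gamma_+^2/\gamma_- . \tag{15}$$

The factor $L$ is absent if there are no lines.

For the states in the last row of Table II there are no such caps, and the poles are two-branch points. First let $c=0$, so that $\gamma_1n_1=\gamma_2n_2=\Gamma$.

- Without lines, $n_\sigma\asymp\gamma_+$, so $\gamma_1\asymp\gamma_2\asymp\Gamma^{1/2}$.
- With lines, the spin with the larger bandwidth has $n_\sigma\ge\langle\gamma_+/\Phi\rangle\gtrsim\gamma_+L$, which saturates Eq. (15). Again $\gamma_1\asymp\gamma_2$, now with $\gamma_+^2L\asymp\Gamma$.

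The lower bound in Eq. (12), applied at a pole, together with Eq. (15) gives $K_c\asymp\gamma_+$.

For $c\ne0$ we have $\gamma_\sigma\asymp\Gamma n_\sigma$. A positive solution then requires $L\gtrsim1/\Gamma$ and has $\gamma_+/\gamma_-\lesssim L$. So $K_c\lesssim\gamma_+L$ is exponentially small. This establishes the last row, which contains the $E_{1g}$ result of Refs. [5,6].

### B. Cubic nodes

We first give estimates valid for both $m=2$ and $m=3$. In a polar cap put

$$s=\rho^{m-2},\qquad \nu_0=\frac{\gamma_2}{\gamma_2+\rho^m}.$$

Table I gives $|\Delta_{11}|\asymp s$, $|\Delta_{12}|\lesssim s\rho$ and $|\Delta_{22}|\lesssim s\rho^2$. Equation (6) gives $R\gtrsim\gamma_1\gamma_2+s(\gamma_2+\rho^m)$. Inserting these in Eqs. (8) and (9),

$$\nu_{11}\lesssim\frac{\gamma_+}s,\qquad\nu_{22}\lesssim\nu_0+\frac{\gamma_+}s,\qquad|\nu_{12}|\lesssim\rho\nu_0+\frac{\gamma_+}s. \tag{16}$$

For $s\ge\gamma_+$ we have $\Phi/R\lesssim1/(\gamma_2+\rho^m)$, and so

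$$\bar\lambda\lesssim\frac{\nu_0^2}{\gamma_2+\rho^m}+\frac{\gamma_+^2}{s^2(\gamma_2+\rho^m)}. \tag{17}$$

For $s<\gamma_+$, which occurs only when $m=3$, we use $\bar\lambda\lesssim1/\gamma_-$. This core and the last term of Eq. (17) together integrate to $O(\gamma_+^2L/\gamma_-)$.

Now let $m=3$. Equations (15) and (16) give

$$n_1\lesssim\gamma_+L,\qquad n_2\lesssim\gamma_2^{2/3}+\gamma_+L. \tag{18}$$

*Existence of a positive solution.* For $c=0$, minimize $\langle\Phi\rangle-\Gamma\ln(\gamma_1\gamma_2)$. The minimum is attained because $\Phi\ge\gamma_1+\gamma_2$.

For $c\ne0$, let $N(\gamma)$ be the smaller root of $\gamma(c^2+N^2)=\Gamma N$. Maximize

$$\langle\Phi\rangle-\sum_\sigma\int_0^{\gamma_\sigma}N(\gamma)\,d\gamma$$

on the square $0\le\gamma_\sigma\le\Gamma/2|c|$. For small $\Gamma$ the maximum is not on an upper edge, where $n_\sigma<|c|=N$. It is not at the origin, because on the diagonal $(n_1+n_2)/\gamma\ge\langle(\gamma^2+\Delta_-^2)^{-1/2}\rangle\to\infty$. It is not elsewhere on a lower edge, by Eq. (14). The maximum is therefore interior and solves Eq. (4). The same argument applies to quadratic poles.

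*Comparison of the bandwidths.* Every positive solution obeys

$$\gamma_-\gtrsim\gamma_+^{4/3}. \tag{19}$$

For $c=0$, Eq. (14) gives $\gamma_+\lesssim\Gamma^{1/2}$. Inserting Eq. (18) in $\gamma_\sigma n_\sigma=\Gamma$ then gives $\gamma_-\gtrsim\Gamma^{3/5}$, which implies Eq. (19).

For $c\ne0$, Eq. (18) gives $\gamma_+\lesssim\Gamma\gamma_+^{2/3}$, so $\gamma_+\lesssim\Gamma^3$. Equation (14) gives $\gamma_-\gtrsim\Gamma\gamma_+$, which again implies Eq. (19).

*The limit.* By Eq. (19),

$$\gamma_+L\ll\gamma_2^{2/3},\qquad\gamma_+^2L/\gamma_-\to0,$$

so all the error terms above are negligible. Hold $w/\gamma_2^{1/3}\neq0$ fixed. Then $\gamma_+\ll s$ and $\gamma_1\rho^2\ll\gamma_2$. Equations (6) and (8) give

$$\Phi\simeq|\Delta_{11}|,\qquad R\simeq|\Delta_{11}|\sqrt{\gamma_2^2+|f|^2},$$

and $Y$ is dominated by $Y_{22}\simeq\gamma_2|\Delta_{11}|^2$. Therefore

$$\nu_{22}\simeq\frac{\gamma_2}{(\gamma_2^2+|f|^2)^{1/2}},\qquad\lambda\simeq\frac{\gamma_2^2}{2(\gamma_2^2+|f|^2)^{3/2}}. \tag{20}$$

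Equations (16) and (17) supply integrable majorants, so these limits may be integrated.

At a pole $P$ with velocity $v_P$, the measure is $\mu_Pd^2w$ with $\mu_P=[(2\pi)^3N_0|v_P|]^{-1}$. The region $|f|<E$ has weight $W_PE^{2/3}$, where

$$W_P=\frac{\mu_P}2\int_0^{2\pi}|f_P(e^{i\phi})|^{-2/3}d\phi .$$

Define $W=\sum_PW_P$ and $\bar v^2=\sum_PW_Pv_P^2/W$. The two remaining integrals are Euler beta functions:

$$\beta\equiv\frac23\int_0^\infty\frac{x^{-1/3}dx}{(1+x^2)^{1/2}}=\tfrac13{\rm B}(\tfrac13,\tfrac16)\approx2.80,\qquad\frac23\int_0^\infty\frac{x^{-1/3}dx}{(1+x^2)^{3/2}}=\frac\beta3 .$$

Thus $n_2\simeq\beta W\gamma_2^{2/3}\gg n_1$ and $K_c\simeq\bar v^2n_2/6\gamma_2$. Equation (4) now yields the main result,

$$\boxed{\;\frac{\kappa_{c0}}T\simeq\frac{\pi^2}{18}N_0\bar v^2\times\begin{cases}(\beta W)^{6/5}\,\Gamma^{-1/5},&c=0,\\[2pt]c^2/\Gamma,&c\ne0.\end{cases}\;} \tag{21}$$

Both cases can be written in terms of the normal state conductivity and the residual specific heat:

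$$\frac{\kappa_{c0}}{\kappa_{cN}}\simeq\frac{\bar v^2}{6\langle v_c^2\rangle}\,\frac{c^2+4n^2}{1+c^2}. \tag{22}$$

With one pair of poles, $\bar v$ is the polar Fermi velocity, and Eq. (22) contains no gap parameter. On a sphere it gives $2n^2$ for unitarity scattering and $\frac12\cos^2\delta_0$ otherwise. Off resonance, a finite fraction of the normal state conductivity therefore survives as $\Gamma\to0$, although the residual density of states vanishes.

### C. Quadratic nodes

For $m=2$, Eqs. (14)–(16) give $\gamma_+\lesssim n_\sigma\lesssim\gamma_+L$. Equation (4) then implies $\gamma_+/\gamma_-\lesssim L$ for any $c$, and the errors in $K_c$ are $O(\gamma_+L^2)$. Equation (20) holds at fixed $w/\gamma_2^{1/2}$, with majorant (17).

The $E_{2g}$ case is the scalar problem with $\gamma_1=\gamma_2$, and both spins contribute. Using $\int d^2w\,\gamma^2(\gamma^2+p^2\rho^4)^{-3/2}=\pi/p$, we find

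$$K_c\to\sum_P\frac{\pi\mu_Pv_P^2}{2|p_3-p_2^2/p_1|}\quad(E_{1u}),\qquad K_c\to\sum_P\frac{\pi\mu_Pv_P^2}{|p_2|}\quad(E_{2g}). \tag{23}$$

Neither limit depends on $\Gamma$ or $c$.

### D. Vertex corrections and the anisotropy ratio

Two corrections remain, both for $j\ne3/2$. They are $\delta K_c$ for $E_{1u}$ and $\delta K_b$ for $E_{2u}$. In both, Eq. (1) confines the ladder to $x=X_{1\bar1}$ and its conjugate, so Eq. (13) becomes

$$x=\eta\,(Z_{1\bar1}+\Pi x+\Pi'x^*),\qquad|\eta|\le\gamma_1/n_1 .$$

Define $P_\alpha=\int d\xi\,\langle|G_{1\alpha}|^2\rangle/\pi$. The Schwarz inequality gives $|\Pi|\le P_1$ and $|\Pi'|\le P_{\bar1}$. For $E_{2u}$, $\Pi'=0$ because its integrand carries angular momentum 2. The definition of $S$ gives the sum rule $n_1=\sum_\alpha\gamma_\alpha P_\alpha$. Hence

$$|x|\,(\Theta-|\Pi'|)\le|Z_{1\bar1}|,\qquad\Theta=\frac{n_1}{\gamma_1}-P_1=\sum_{\alpha\ne1}\frac{\gamma_\alpha}{\gamma_1}P_\alpha .$$

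Subtracting the total derivative $G\tau_3G$ gives $Z=2i\int d\xi\,\langle v_iG\tau_3S\rangle/\pi$. The intermediate index $\alpha=1$ drops out of $Z_{1\bar1}$, because $S_{1\bar1}=0$. The Schwarz inequality then gives $|Z_{1\bar1}|^2\le4\Theta M_i$, and so

$$|\delta K_i|\le\frac{2\Theta M_i}{\Theta-|\Pi'|},\qquad M_i=\int\frac{d\xi}\pi\Big\langle v_i^2\sum_{\alpha\ne1}\frac{\gamma_1}{\gamma_\alpha}|S_{\alpha\bar1}|^2\Big\rangle. \tag{24}$$

*The $E_{1u}$ case.* On a patch where $\Delta_{12}\ne0$, $G_{1\bar2}\approx-\Delta_{12}/\xi^2$ at large $\xi$, so $P_{\bar2}\gtrsim1$. It follows that $\Theta-|\Pi'|\gtrsim\gamma_2/\gamma_1$, and

$$\frac{\Theta}{\Theta-|\Pi'|}\lesssim\frac{n_1}{\gamma_2}\lesssim L^2 .$$

The element $S_{22}$ does not enter $M_c$. By Eqs. (7), (9) and (16), the other elements contribute $\lesssim(\rho^2\nu_0^2+\gamma_+^2)/(\gamma_2+\rho^2)$ in the cap. With Eq. (15) this gives $M_c\lesssim\gamma_+L^2$. Thus $\delta K_c=O(\gamma_+L^4)\to0$, which completes Table II.

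*The $E_{2u}$ case.* Since $\lambda\ge0$, we have $\int d\xi\,\|S\|^2/\pi\le4\bar\lambda$. In the cap $v_b=O(\rho)$, so by Eq. (17) its contribution to $\langle v_b^2\bar\lambda\rangle$ tends to zero. Equations (15) and (24) then give

$$K_b+|\delta K_b|\lesssim\max(1,\gamma_1/\gamma_2)\,(\gamma_+/\gamma_-)^{1/2}.$$

For $c=0$, $\gamma_+/\gamma_-\lesssim\Gamma^{-1/10}$ and the bound is $O(\Gamma^{-3/20})$. For $c\ne0$, $\Gamma\gamma_2\lesssim\gamma_1\ll\gamma_2$ and the bound is $O(\Gamma^{-1/2})$. Comparing with Eq. (21),

$$\kappa_{b0}/\kappa_{c0}\to0\qquad(E_{2u},\ j\ne3/2). \tag{25}$$

The finite intrinsic ratio of Refs. [4,5] is therefore a property of the special case $\mathbf d\parallel c$.

### E. Small in-plane components

To see how the usual model is recovered, we evaluate the cap integral for $p_3=p_4=0$ at a prescribed common bandwidth $\gamma$. This subsection does not impose Eq. (4).

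The singular values satisfy $\Delta_+\Delta_-=|p_2|^2\rho^4$ and $\Delta_+-\Delta_-=|p_1|\rho$. They equal $E$ at the radii $r_\pm\sqrt{E/|p_2|}$, where

$$r_\pm^4\pm\sqrt y\,r_\pm=1,\qquad y=\frac{|p_1|^2}{|p_2|E}.$$

Put $h=r_+^2+r_-^2$ and $u=r_+r_-$. Subtracting the two equations gives $(r_--r_+)h=\sqrt y$. Eliminating $y$ between them gives $h=u+1/u$, so $(r_--r_+)^4=h^2-4$. Thus $h(y)\ge2$ is fixed by $h^4(h^2-4)=y^2$. An integration by parts in $E$ gives

$$\int\lambda\,d^2w=\frac\pi{|p_2|}F\!\left(\frac{|p_1|^2}{|p_2|\gamma}\right),\qquad F(x)=\frac32\int_0^\infty\frac{h(x/t)\,t^2\,dt}{(1+t^2)^{5/2}}. \tag{26}$$

Since $h$ is increasing and $h-2\le y^2/64$, the function $F$ is increasing and obeys $1\le F\le1+x^2/64$. At large $x$, $F\simeq\beta x^{1/3}/6$, in agreement with Sec. III B.

The universal value of Ref. [6] is thus the minimum of this family. It survives as a plateau for $\gamma\gtrsim|p_1|^2/|p_2|$. Fits with $\mathbf d\parallel c$ can therefore work for existing samples while failing to describe the clean limit.

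## IV. Conclusions

We have determined the dilute limit of the residual $c$-axis thermal conductivity for generic order parameters in all four chiral $E$ representations. Suppose that at least one sheet crossing the $c$ axis has $j\ne3/2$. This is expected in UPt₃, where first-principles calculations give one zone-centered sheet predominantly $j_z=\pm5/2$ character [13]. Then, as the sample quality improves, $\kappa_{c0}/T$

- diverges only for $E_{2u}$;
- tends to zero only for $E_{1g}$;
- tends to a nonzero constant only for $E_{1u}$ or $E_{2g}$.

This classification does not depend on the shape of the Fermi surface, the choice of generic basis function, or the phase shift. An observed plateau could still come from an $E_{2u}$ state with small in-plane components, and Eq. (26) then constrains their size.

The results hold within the quasiclassical $s$-wave $T$-matrix model with hexagonal symmetry. We have not treated interband pairing near the band-sticking lines of the zone face. Like Ref. [5], we have omitted the weak symmetry-breaking field. It splits the polar nodes [9] and should cut off Eq. (21) in the cleanest samples. Finally, the unitarity asymptotics is approached slowly, so quantitative fits should use Eqs. (4) and (10) directly.

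## References

1. J. A. Sauls, Adv. Phys. **43**, 113 (1994).
2. R. Joynt and L. Taillefer, Rev. Mod. Phys. **74**, 235 (2002).
3. Y. Machida *et al.*, Phys. Rev. Lett. **108**, 157002 (2012); E. R. Schemm *et al.*, Science **345**, 190 (2014).
4. A. Fledderjohann and P. J. Hirschfeld, Solid State Commun. **94**, 163 (1995).
5. M. R. Norman and P. J. Hirschfeld, Phys. Rev. B **53**, 5706 (1996).
6. M. J. Graf, S.-K. Yip, J. A. Sauls and D. Rainer, Phys. Rev. B **53**, 15147 (1996); M. J. Graf, S.-K. Yip and J. A. Sauls, J. Low Temp. Phys. **102**, 367 (1996).
7. E. I. Blount, Phys. Rev. B **32**, 2935 (1985).
8. V. Kozii, J. W. F. Venderbos and L. Fu, Sci. Adv. **2**, e1601835 (2016).
9. Y. Yanase, Phys. Rev. B **94**, 174502 (2016).
10. M. J. Graf, S.-K. Yip and J. A. Sauls, J. Low Temp. Phys. **114**, 257 (1999). For higher-order nodes see also Yu. S. Barash and A. A. Svidzinsky, Phys. Rev. B **53**, 15254 (1996).
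11. V. Mishra, G. Wang and P. J. Hirschfeld, Front. Phys. **12**, 1397524 (2024). Residual transport in other nonunitary states was studied by T. R. Abu Alrub and S. H. Curnoe, arXiv:0708.0217.
12. T. Micklitz and M. R. Norman, Phys. Rev. B **80**, 100506(R) (2009).
13. T. Nomoto and H. Ikeda, Phys. Rev. Lett. **117**, 217002 (2016).
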